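\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}

\begin{document}
\title{Singular contact forms without periodic Reeb orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Weinstein conjecture fails in every odd dimension greater than three once the contact condition $\alpha\wedge(d\alpha)^n>0$ is relaxed to $\alpha\wedge(d\alpha)^n\geq 0$. The examples have positive total volume, and their Reeb field is smooth, preserves $\alpha$ and a volume form, and has no periodic orbit. From dimension seven on they are simply connected. In dimension seven and in every odd dimension from eleven on, the form can moreover be taken to be a $C^\infty$-limit of contact forms. This yields aperiodic steady Euler flows with non-negative helicity density and positive helicity. We also study forms with poles, following questions of Miranda and Oms. A closed $b^m$-contact manifold without any periodic orbit exists if and only if the classical Weinstein conjecture fails for a Liouville fillable manifold. If holonomy is allowed along the critical set, such manifolds exist in all odd dimensions from three on. Plugs do not exist for any of these flows.
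\end{abstract}

\maketitle

\section{Introduction}

The Weinstein conjecture predicts a periodic orbit for every Reeb flow on a closed manifold. It was stated in \cite{W} for manifolds with vanishing first cohomology and was proved in dimension three by Taubes \cite{T}. In higher dimensions it is open. Since general Hamiltonian flows can be aperiodic on a compact energy level \cite{Gi,GMPR}, one would like to know how much of the contact condition is needed to force an orbit.

Miranda and Oms \cite{MO} approached this problem by letting the form be singular. Their $b^m$-contact forms have a pole along a hypersurface $Z$, the critical set. They asked whether $Z$ always carries infinitely many periodic orbits, whether some closed example has no periodic orbit on or off $Z$, and whether there are plugs for these flows. They expected that singularities would make both aperiodic examples and plugs possible. The examples in \cite{MO,FMOP}, including the counterexample to their singular Weinstein conjecture, have infinitely many periodic orbits on $Z$.

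The contact condition can fail at a pole of $\alpha$ or at a zero of $\alpha\wedge(d\alpha)^n$. This article treats both.

Our main result, Theorem \ref{thm:main}, concerns zeros. Suppose that $\alpha$ is smooth, that $\alpha\wedge(d\alpha)^n$ is non-negative with positive integral, and that $R$ is a volume-preserving vector field with $\alpha(R)=1$ and $\iota_Rd\alpha=0$. In dimension three $R$ has a periodic orbit unless the manifold is a torus bundle, by work of Hutchings--Taubes \cite{HT} and Rechtman \cite{R}. We prove that in every higher odd dimension $R$ can be aperiodic, and that from dimension seven on this happens on simply connected manifolds. The form is contact outside a set of arbitrarily small measure. In dimension $4k+3$, $k\geq1$, it is a smooth limit of contact forms. Theorem \ref{thm:product} finds such limits on a large class of Liouville fillable contact manifolds, among them the unit cotangent bundle of $S^3\times S^3$. Thus Weinstein's statement, with his original topological hypothesis, is false on the closure of the space of contact forms.

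For poles we give a precise measure of the difficulty of the first two questions of \cite{MO}. Cardona and Oms \cite{CO} observed that the Weinstein conjecture in dimension $2n-1$ gives infinitely many periodic orbits on the critical set in dimension $2n+1$. Theorem \ref{thm:equiv} shows that only Liouville fillable manifolds are involved, and proves the converse. On the other hand, Theorem \ref{thm:holonomy} gives unconditional aperiodic examples for forms which are locally $b^m$-contact but have holonomy along $Z$, in the sense of \cite{BPW,Fr}. The third question has a negative answer (Proposition \ref{prop:plug}).

These results fall short of the Weinstein conjecture itself. We do not decide it for non-degenerate forms, and so the first two questions of \cite{MO}, in their original form, remain open from dimension seven on. In our main examples the form degenerates on a set with non-empty interior, where it does not determine $R$.

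\textbf{Organization of this article:} Section \ref{sec:prelim} introduces the classes of singular forms. Section \ref{sec:motivating} relates them to fluid dynamics and to earlier examples. Section \ref{sec:bm} deals with poles and Section \ref{sec:plugs} with plugs. The main theorem is proved in Section \ref{sec:main}, which is independent of the two preceding sections. Section \ref{sec:open} collects open problems.

\section{Preliminaries: contact forms with poles and with zeros}\label{sec:prelim}

Throughout, $M$ is a closed connected manifold of dimension $2n+1\geq3$. Zeros of a vector field do not count as periodic orbits. A \emph{Liouville domain} is a compact manifold $W$ with a $1$-form $\lambda$ such that $d\lambda$ is symplectic and the Liouville vector field points outwards along $\partial W$. The boundary need not be connected.

Let $Z\subset M$ be a non-empty closed hypersurface with defining function $z$, and let $m\geq 1$. A \emph{$b^m$-form} of degree one is a $1$-form on $M\setminus Z$ which near $Z$ can be written
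\begin{equation}\label{eq:decomp}
\alpha=u\,\tau+\beta,\qquad \tau=\frac{dz}{z^m},
\end{equation}
with $u$ and $\beta$ smooth. Such forms are the sections of a vector bundle, spanned near $Z$ by $\tau$ and the forms pulled back from $Z$. The form $\alpha$ is \emph{$b^m$-contact} if $\alpha\wedge(d\alpha)^n$ is a nowhere vanishing section of the top exterior power of this bundle. The equations
\begin{equation}\label{eq:reeb}
\alpha(R)=1,\qquad \iota_Rd\alpha=0
\end{equation}
then define a smooth vector field $R$ on $M$, tangent to $Z$. See \cite{MO} for background.

\begin{definition}\label{def:holonomy}
Let $m\geq2$ and let $\theta$ be a closed $1$-form on $Z$, pulled back to a tubular neighbourhood. A \emph{$b^m$-contact form with holonomy $\theta$} is defined as above, with
$$\tau=\frac{dz}{z^m}+\frac{\theta}{(m-1)z^{m-1}}.$$
\end{definition}

Where $\theta=df$ we have $\tau=e^f d\tilde z/\tilde z^m$ with $\tilde z=e^{f/(m-1)}z$. So these forms are ordinary $b^m$-contact forms near each point. The underlying bundles are among the $b^m$-algebroids of Bischoff--del Pino--Witte \cite{BPW} and Francis \cite{Fr}.

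\begin{definition}\label{def:degenerate}
Let $M$ be oriented. A \emph{degenerate contact form} is a smooth $1$-form $\alpha$ with
$$\alpha\wedge(d\alpha)^n\geq0\qquad\text{and}\qquad\int_M\alpha\wedge(d\alpha)^n>0.$$
A \emph{Reeb field} of $\alpha$ is a smooth vector field which satisfies \eqref{eq:reeb} on all of $M$ and preserves a smooth volume form.
\end{definition}

A Reeb field in this sense has no zeros, preserves $\alpha$, and is the usual Reeb field wherever $\alpha$ is contact. The sign condition comes from the theory of confoliations \cite{ET}. Note that \eqref{eq:reeb} asks much more than that $R$ be transverse to $\ker\alpha$ and span the kernel of some auxiliary closed $2$-form. In particular it excludes plugs, see Section \ref{sec:plugs}.

\section{Motivating examples}\label{sec:motivating}

\subsection{Steady Euler flows}\label{subsec:euler}

Let $R$ satisfy \eqref{eq:reeb} for a smooth form $\alpha$ and preserve a volume form $\mu$. Choose a metric for which $R$ is a unit normal to $\ker\alpha$, and rescale it on $\ker\alpha$ so that its volume form is $\mu$. Then $\alpha$ is dual to $R$, and $R$ is a stationary solution of the Euler equations with constant Bernoulli function. Its curl is defined by $\iota_{\operatorname{curl}R}\mu=(d\alpha)^n$. Since $\iota_R(d\alpha)^n=0$, we get
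$$\operatorname{curl}R=fR,\qquad f\mu=\alpha\wedge(d\alpha)^n .$$
So $R$ is a Beltrami field, and $f$ is its helicity density. Contact forms correspond to $f>0$, as in \cite{EG}, and degenerate contact forms to $f\geq0$, $f\not\equiv0$.

In dimension three, $(\iota_R\mu,\alpha)$ is a stable Hamiltonian structure, and the following applies.

\begin{theorem}[\cite{HT}, see also \cite{R}]\label{thm:HT}
The Reeb field of a stable Hamiltonian structure on a closed oriented connected $3$-manifold has a periodic orbit, unless the manifold is a $\T^2$-bundle over the circle.
\end{theorem}

\subsection{Earlier aperiodic examples}

Cardona \cite{C} constructed aperiodic Beltrami fields on all closed manifolds of odd dimension at least five, but these need not preserve a volume. He also gave volume-preserving examples which generalize the torus bundles of Theorem \ref{thm:HT}. The next example shows why we insist on positive volume and on simple connectivity.

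\begin{example}
Let $(Y,\beta)$ be a closed contact manifold and let $\alpha$ be the pull-back of $\beta$ to $Y\times\T^2$. The sum of the Reeb field of $\beta$ and an irrational linear field on $\T^2$ satisfies \eqref{eq:reeb}, preserves a volume and has no periodic orbit. Here $\alpha\wedge(d\alpha)^n$ vanishes identically, and aperiodicity comes from the first cohomology of the torus.
\end{example}

\section{On the Weinstein conjecture for $b^m$-contact manifolds}\label{sec:bm}

\subsection{Equivalence with the fillable Weinstein conjecture}

\begin{theorem}\label{thm:equiv}
Fix $n\geq1$ and $m\geq1$. The following statements are equivalent.
\begin{enumerate}
\item On the boundary of every Liouville domain of dimension $2n$, every contact form defining the induced contact structure has a periodic Reeb orbit.
\item Every closed $b^m$-contact manifold of dimension $2n+1$ has infinitely many periodic Reeb orbits on each component of its critical set.
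\item Every closed $b^m$-contact manifold of dimension $2n+1$ has a periodic Reeb orbit, on or off its critical set.
\end{enumerate}
\end{theorem}

The first implication is the argument of \cite{CO}, together with the Liouville structure on the halves of a convex hypersurface \cite{Gir}.

\begin{proof}
$(1)\Rightarrow(2)$. We work on one component of $Z$, and write $u,\beta$ also for the pull-backs to it of the terms in \eqref{eq:decomp}. Along $Z$ we have $\alpha\wedge(d\alpha)^n=\tau\wedge\Theta$, where
\begin{equation}\label{eq:Theta}
\Theta=u\,(d\beta)^n+n\,\beta\wedge du\wedge(d\beta)^{n-1}.
\end{equation}
So $\Theta$ is a volume form. Where $u\neq0$, the form $\lambda=\beta/u$ satisfies $(d\lambda)^n=\Theta/u^{n+1}$. A closed manifold is not exact symplectic, so $u$ has a zero. Along $\{u=0\}$ we have $\Theta=-n\,du\wedge\beta\wedge(d\beta)^{n-1}$. Hence for small $c>0$ the level $\Gamma_c=\{u=c\}$ is non-empty and regular, and $\beta$ is a contact form on it, positive for the boundary orientation of $\{u\geq c\}$. Therefore $(\{u\geq c\},\lambda)$ is a Liouville domain.

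Along $Z$ write $R=g\,z^m\partial_z+X$, with $X$ tangent to $Z$. Equations \eqref{eq:reeb} become
$$X(u)=0,\qquad \iota_Xd\beta=g\,du,\qquad \beta(X)=1-ug.$$
For small $c$, the field $X$ is thus tangent to $\Gamma_c$ and is a positive multiple of the Reeb field of $\beta|_{\Gamma_c}$. By (1), each of these disjoint levels carries a periodic orbit.

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. Suppose that a contact form $\eta$ on the boundary of a Liouville domain $(W,\lambda)$ has no periodic orbit. We may assume that $W$ is connected and that $\eta$ is positive. After moving the boundary inside the completion, we may also assume that $\lambda|_{\partial W}=\eta$. Form the double
$$Z_0=W\cup\big(\partial W\times[-1,1]\big)\cup W .$$
Put $(u,\beta)=(1,\lambda)$ on the first copy of $W$ and $(u,\beta)=(-1,\lambda)$ on the second. On the middle part put $u=u(v)$ and $\beta=b(v)\eta$, for $v\in[-1,1]$. Here $(u,b)$ equals $(1,e^{1+v})$ near $v=-1$ and $(-1,e^{1-v})$ near $v=1$, and it turns counterclockwise in the upper half-plane:
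$$b>0,\qquad D:=ub'-bu'>0.$$
The form \eqref{eq:Theta} is $\pm(d\lambda)^n$ on the copies of $W$ and $nb^{n-1}D\,dv\wedge\eta\wedge(d\eta)^{n-1}$ in between. Hence
$$\alpha=u\,\frac{d\phi}{\sin^m\phi}+\beta$$
is a $b^m$-contact form on $Z_0\times S^1$, with defining function $\sin\phi$. Its Reeb field is $\pm\sin^m\!\phi\,\partial_\phi$ over the copies of $W$, and
$$R=\frac{b'}{D}\sin^m\!\phi\,\partial_\phi-\frac{u'}{D}R_\eta$$
over the middle part. Along an orbit, $\phi$ is either constant or strictly monotone inside a half-circle. So $\phi$ is constant on a periodic orbit, which must then be a reparametrized periodic orbit of $R_\eta$. There are none, and (3) fails.
\end{proof}

\subsection{Non-existence of periodic orbits in the presence of holonomy}

The proof above finds a zero of $u$ by Stokes' theorem. With holonomy, $\beta/u$ defines only a locally conformally symplectic structure, and $u$ need not vanish. The flow on $Z$ below is a Lee flow of the kind studied by Allais and Arnaud \cite{AA}, who noticed that an irrational Lee class can rule out periodic orbits.

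\begin{theorem}\label{thm:holonomy}
For all $n\geq1$ and $m\geq2$ there is a closed $(2n+1)$-manifold with a $b^m$-contact form with holonomy whose Reeb field has no zeros and no periodic orbits. Moreover, no orbit outside the critical set accumulates on it.
\end{theorem}

\begin{proof}
Let $Y=S^{n-1}\times\R^n/\Z^n$, with contact form $\beta=\sum p_i\,dx_i$ and Reeb field $R_\beta=\sum p_i\partial_{x_i}$. If $n=1$ we keep one component. Choose $c_1,\dots,c_n$ such that $1,c_1,\dots,c_n$ are linearly independent over $\Q$. On $Y\times\R/\Z$, with last coordinate $y$, put $\theta=dy+\sum c_i\,dx_i$. On $M=Y\times\R/\Z\times S^1$ define
$$\alpha=\beta+ds-s\,\theta,\qquad s=\frac{\cos\phi}{\sin^{m-1}\phi}.$$
The function $s$ has no critical points. Near $Z=\{\sin\phi=0\}$ it equals $\pm z^{1-m}$, where $z=\sin\phi/|\cos\phi|^{1/(m-1)}$. So near each component of $Z$ the form $\tau'=ds-s\theta$ is a non-zero constant multiple of the form $\tau$ of Definition \ref{def:holonomy}. We have
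$$d\alpha=d\beta+\theta\wedge\tau',\qquad
\alpha\wedge(d\alpha)^n=n\,\beta\wedge(d\beta)^{n-1}\wedge\theta\wedge\tau',$$
and so $\alpha$ is $b^m$-contact with holonomy $\theta$. The field
$$R=R_\beta-\Big(\sum c_ip_i\Big)\partial_y$$
is annihilated by $\theta$ and $\tau'$, so it is the Reeb field. It has no zeros and preserves $\phi$, which proves the last assertion. An orbit of period $T$ would give $k=Tp\in\Z^n\setminus\{0\}$ with $\sum c_ik_i\in\Z$, which is impossible.
\end{proof}

In particular the generalized Weinstein conjecture of \cite{FMOP}, which accepts orbits tending to $Z$ in both time directions, does not extend to forms with holonomy.

\section{On the existence of plugs}\label{sec:plugs}

Traps exist for Reeb flows in dimension at least five \cite{GRZ}, and for $b^m$-Reeb flows \cite{MO}. The next statement says that they never satisfy the entry-exit matching condition, for any of the forms of Section \ref{sec:prelim}. It is a version of the known obstruction for geodesible and Euler flows \cite{Su,PRT} which ignores what happens on the singular set.

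\begin{proposition}\label{prop:plug}
Let $D$ be a closed disk and $R$ a smooth vector field on $P=D\times[0,1]$ which equals $\partial_t$ near $\partial P$. Let $Z$ be a compact invariant subset of the interior, and let $\alpha$ be a smooth $1$-form on $P\setminus Z$ satisfying \eqref{eq:reeb}. Assume that whenever the orbit entering at $(x,0)$ leaves $P$, it does so at $(x,1)$. Then every entering orbit leaves $P$.
\end{proposition}

\begin{proof}
Let $O\subset D$ be the set of $x$ whose orbit leaves $P$, and let $T(x)$ be the transit time. The set $O$ is open and contains $\partial D$, and $T$ is smooth on it. Put $j_i(x)=(x,i)$. Entering orbits avoid $Z$, and by \eqref{eq:reeb} the map $(x,s)\mapsto\varphi_R^s(x,0)$ pulls $\alpha$ back to $j_0^*\alpha+ds$. The matching condition therefore gives
$$dT=j_1^*\alpha-j_0^*\alpha\quad\text{on } O.$$
The right-hand side is smooth on all of $D$, so $dT$ is bounded. If $O\neq D$, there is a segment contained in $O$ except for one endpoint $x_*\notin O$. On it $T$ is bounded, so by continuity of the flow the orbit of $(x_*,0)$ reaches $(x_*,1)$. This is a contradiction.
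\end{proof}

\section{Degenerate contact forms without periodic orbits}\label{sec:main}

We come to the main theorem.

\begin{theorem}\label{thm:main}
For every $n\geq2$ there is a closed manifold $M$ of dimension $2n+1$ with a degenerate contact form $\alpha$ and a Reeb field $R$ of $\alpha$ without periodic orbits. Moreover:
\begin{enumerate}
\item if $n\geq3$, then $M$ is simply connected;
\item if $n$ is odd, then there is a smooth family of $1$-forms $\alpha_s$, $s\in[0,1]$, with $\alpha_0=\alpha$ and $\alpha_s$ contact for all $s>0$;
\item given $\epsilon>0$, we can arrange that $R$ preserves a volume form $\mu$ which equals $\alpha\wedge(d\alpha)^n$ outside a set of measure less than $\epsilon\,\mu(M)$.
\end{enumerate}
\end{theorem}

A second construction starts from a prescribed contact manifold.

\begin{theorem}\label{thm:product}
Let $W_1,W_2$ be connected Liouville domains of dimension at least four with $\chi(W_1)=\chi(W_2)=0$, and let $(M,\xi)$ be the contact boundary of $W_1\times W_2$. Then there is a smooth family $\alpha_s$, $s\in[0,1]$, such that $\alpha_s$ is a contact form with kernel isotopic to $\xi$ for $s>0$, and $\alpha_0$ is a degenerate contact form with a Reeb field without periodic orbits.
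\end{theorem}

\begin{example}
Theorem \ref{thm:product} applies to the unit cotangent bundle of $Q_1\times Q_2$ whenever the $Q_i$ are closed connected manifolds of dimension at least two and Euler characteristic zero. With $W_1=D^*S^3$ and $W_2=D^*S^3\times D^{2n-10}$ it applies to $S^3\times S^3\times S^{2n-5}$, for every $n\geq5$. Together, the two theorems give limits of contact forms on simply connected manifolds for $n=3$ and for all $n\geq5$.
\end{example}

By Subsection \ref{subsec:euler}, Theorem \ref{thm:main} has the following consequence, to be compared with Theorem \ref{thm:HT}.

\begin{corollary}
In every odd dimension at least five there is a closed Riemannian manifold, simply connected if the dimension is at least seven, with a unit steady Euler flow $R$ without closed streamlines such that $\operatorname{curl}R=fR$ with $f\geq0$. One can arrange that $f=1$ outside a set of arbitrarily small relative volume.
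\end{corollary}

Here is the idea of Theorem \ref{thm:main}. We start from a linear Reeb flow with finitely many periodic orbits, on a space which may be singular along them. A neighbourhood of each orbit is $S^1\times C$, with $C$ a cone. We replace the tip of the cone by a manifold $A$, and pull the contact form back by the map which collapses $A$ to a point. On $S^1\times A$ the new form is $dt$, so $\partial_t+X$ solves \eqref{eq:reeb} for every vector field $X$ on $A$. If $\chi(A)=0$, we can choose $X$ without zeros and with periods incommensurable with the length of $S^1$. For even $n$ the cone can be $\C^n$. For odd $n$ a sphere $S^{2n-1}$ bounds no oriented manifold with $\chi=0$, and we use instead a space all of whose periodic orbits are circles of nodes.

\subsection{Necessary lemmas}

We use the following case of Gromov's convex integration \cite{Gr}; see also \cite[Chapters 18 and 20]{EM}.

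\begin{lemma}[Gromov]\label{lem:gromov}
Let $A$ be a compact manifold of dimension $d\geq3$ and let $\gamma_0$ be a $(d-2)$-form near $\partial A$. If $d\gamma_0$ extends to a nowhere vanishing $(d-1)$-form on $A$, then there is a $(d-2)$-form $\gamma$ on $A$, equal to $\gamma_0$ near $\partial A$, such that $d\gamma$ vanishes nowhere.
\end{lemma}

Indeed, the relation $d\gamma\neq0$ is open, and its complement in a principal subspace is empty or affine of codimension $d-1\geq2$. So it is ample, and the relative $h$-principle applies.

\begin{lemma}\label{lem:extension}
Let $A$ be a compact connected manifold of dimension $d\geq3$ with non-empty boundary and $\chi(A)=0$. Let $\mu$ be a volume form on $A$ and $S\subset(0,\infty)$ a countable set. Let $X_0$ be a nowhere vanishing $\mu$-preserving vector field on a collar of $\partial A$, tangent to its slices. Then there are a smaller closed collar $K$ and a nowhere vanishing $\mu$-preserving vector field $X$ on $A$, equal to $X_0$ on $K$, such that
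\begin{enumerate}
\item $X$ has at most countably many periodic orbits in $A\setminus K$;
\item none of them has its minimal period in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed form $\iota_{X_0}\mu$ pulls back to zero on $\partial A$, so on the collar it equals $d\gamma_0$ for some $\gamma_0$. Along the boundary, $X_0$ is homotopic to the outward normal through nowhere vanishing fields. Since $A$ is connected and $\chi(A)=0$, it extends to $A$ without zeros. By Lemma \ref{lem:gromov} there is a nowhere vanishing $\mu$-preserving field $X_1$ which equals $X_0$ on a closed collar $K$.

Choose a sequence $V_j$ which is $C^0$-dense among the $\mu$-preserving fields with compact support in $A\setminus K$. For $e$ in the open unit ball $\mathcal B$ of $\ell^1$ put
$$X_e=X_1+\sum_j\epsilon_je_jV_j .$$
The constants $\epsilon_j>0$ are chosen so small that the series converges in $C^\infty$ and $X_e$ never vanishes. The flow $\varphi_e$ of $X_e$ preserves $K$, and hence $A\setminus K$. Consider the smooth map
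$$F(e,x,T)=\big(x,\varphi_e^T(x)\big),\qquad (e,x,T)\in\mathcal B\times(A\setminus K)\times(0,\infty).$$
Let $\mathcal P$ be the set of triples such that $x$ is periodic for $X_e$ with minimal period $T$. Minimal periods are locally bounded below, so limits of multiply covered orbits are multiply covered. Hence $\mathcal P$ is open in the preimage of the diagonal.

We claim that at each point of $\mathcal P$ the derivative of $\varphi^T_e(x)$ with respect to $e$ is surjective. A perturbation $V$ of the field moves the endpoint by
$$\int_0^T d\varphi_e^{T-t}\,V\big(\varphi_e^t(x)\big)\,dt .$$
Take a flow box with $X_e=\partial_1$ and $\mu=dx_1\wedge\dots\wedge dx_d$ which meets the orbit in a single arc. For $h$ compactly supported in the box, the field $(\partial_lh)\partial_j-(\partial_jh)\partial_l$ preserves $\mu$. Given $j$, we can choose $l\notin\{1,j\}$ because $d\geq3$. We then take $h=x_l\,h_0$, where $h_0$ has integral $1$ along the arc. Along the arc the field is $h_0\partial_j$. So every displacement of the endpoint is attained, and the claim follows from the density of the $V_j$.

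By the Sard--Smale theorem, for $e$ in a residual subset of $\mathcal B$ the set $\mathcal P_e=\{(x,T):(e,x,T)\in\mathcal P\}$ is a $1$-dimensional manifold, and for each $T\in S$ the set $\{x:(e,x,T)\in\mathcal P\}$ is a $0$-dimensional manifold. All these sets are invariant under the flow. Hence the latter are empty, and each periodic orbit is a component of $\mathcal P_e$. A second countable manifold has countably many components, so $X=X_e$ is as required.
\end{proof}

The next lemma provides the starting flows. Given $\omega_1,\dots,\omega_N>0$, put
$$E=\Big\{z\in\C^N:\sum\omega_l|z_l|^2=2\Big\},\qquad
\lambda_0=\frac12\sum|z_l|^2d\vartheta_l,\qquad R_0=\sum\omega_l\partial_{\vartheta_l},$$
where $\vartheta_l=\arg z_l$. Then $R_0$ is the Reeb field of $\lambda_0|_E$. If the $\omega_l$ are pairwise incommensurable, its periodic orbits are the $N$ coordinate circles. We choose an invariant complex cone $V\subset\C^N$ of dimension $n+1$ as follows.
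\begin{itemize}
\item If $n$ is even, $V=\C^{n+1}$, with any pairwise incommensurable frequencies.
\item If $n=2k-1\geq3$, we use coordinates $x_0,y_0,\dots,x_k,y_k$ on $\C^{2k+2}$ and set
$$V=\Big\{\sum_{j=0}^kx_jy_j=\sum_{j=0}^kc_jx_jy_j=0\Big\},$$
with distinct real numbers $c_j$. The frequencies of $x_j$ and $y_j$ are $1+\nu_j$ and $1-\nu_j$, where $|\nu_j|<1$ and $1,\nu_0,\dots,\nu_k$ are linearly independent over $\Q$.
\end{itemize}
In both cases $V$ contains the coordinate axes. Let $V^\circ$ be their complement in $V$, and put $L=V\cap E$ and $L^\circ=V^\circ\cap E$.

\begin{lemma}\label{lem:link}
The set $L^\circ$ is a connected and simply connected contact submanifold of $E$ of dimension $2n+1$, on which $R_0$ has no periodic orbit. Each coordinate circle has a neighbourhood in $L$ of the form $\iota(\R/a\Z\times C)$, where:
\begin{enumerate}
\item $C=\C^n$ if $n$ is even, and $C=\{q=0\}\subset\C^{n+1}$ for a non-degenerate quadratic form $q$ if $n$ is odd;
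\item $\iota(t,w)\in E$ is defined and smooth for all $w$ in the ambient space of $C$, the circle is $\{w=0\}$, and $\iota$ is equivariant for translation in $t$ and scalar rotation;
\item $R_0$ corresponds to $\partial_t+X_0$, where $X_0$ is a unitary linear field vanishing only at $0$;
\item $\iota^*\lambda_0=g(w)\,(dt+\sigma)$, where $g>0$, $g(0)=1$, and $\sigma$ is a primitive of a K\"ahler form in the variable $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $n$ is odd. At a point of $V$ where the differentials of the two quadrics are dependent, at most one pair $(x_j,y_j)$ is non-zero, and then $x_jy_j=0$. So $V^\circ$ is a complex manifold of dimension $2k=n+1$. For either parity, $V^\circ$ is thus a symplectic submanifold invariant under scaling. Hence $L^\circ$ is contact, and it avoids the periodic orbits of $R_0$.

By symmetry it suffices to treat the first coordinate circle. Let $\omega$ be its frequency and $a=2\pi/\omega$. For even $n$ put $v(w)=(1,w)$. For odd $n$ let $w$ consist of the coordinates $x_j'=x_j/x_0$ and $y_j'=y_j/x_0$ with $j\geq1$, and put
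$$v(w)=\Big(1,\,-\sum_{j\geq1}x_j'y_j',\,w\Big),\qquad q(w)=\sum_{j\geq1}(c_j-c_0)\,x_j'y_j' .$$
Then $v(w)\in V$ if and only if $q(w)=0$. Define $\iota(t,w)=\rho(w)e^{i\omega t}v(w)$, with $\rho>0$ chosen so that the image lies in $E$. The field $X_0$ rotates the coordinates of $w$ with the non-zero frequencies $\omega_l-\omega$. Finally,
$$\iota^*\lambda_0=\tfrac12\,\omega\rho^2|v|^2\,(dt+\sigma),\qquad \sigma=\frac{2\,v^*\lambda_0}{\omega|v|^2}.$$
Here $d\sigma$ is a positive multiple of the pull-back of the Fubini--Study form by the holomorphic embedding $w\mapsto[v(w)]$. This proves (1)--(4).

For even $n$, $L^\circ$ is the complement of a link in a sphere of dimension at least five, so it is simply connected. For odd $n$, let $U\subset V^\circ$ be the set where all $x_j$ are non-zero. The functions $x_j$ and $x_jy_j$ identify $U$ with $(\C^*)^{k+1}\times\C^{k-1}$. Each set $V\cap\{x_j=0\}$ has dimension $1+k+(k-2)=2k-1$. So $V^\circ\setminus U$ is a nowhere dense analytic subset of $V^\circ$. It follows that $V^\circ$ is connected and that $\pi_1(U)\to\pi_1(V^\circ)$ is onto.

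The group $\pi_1(U)$ is generated by orbits of the circle actions $(x_j,y_j)\mapsto(e^{i\psi}x_j,e^{-i\psi}y_j)$. The $j$th action preserves $V^\circ$ and fixes the point where $y=0$, $x_j=0$ and all other $x_i=1$. This point lies in $V^\circ$ because $k\geq2$. So these orbits are contractible, and $V^\circ\cong L^\circ\times\R$ is simply connected.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\delta>0$ so small that the neighbourhoods $\{|w|\leq4\delta\}$ of the coordinate circles in $L$ are disjoint. We describe the construction in one of them, and write $S^1=\R/a\Z$.

\underline{Step 1}: the manifold.

We replace $C\cap\{|w|\leq\delta\}$ by a compact connected oriented manifold with the same boundary and with Euler characteristic zero.

If $n$ is even, we take the complement of an open ball in
$$\C P^n\ \#\ \tfrac n2\,\big(S^3\times S^{2n-3}\big).$$
This connected sum has Euler characteristic $(n+1)-n=1$, so the complement of the ball has Euler characteristic $0$.

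If $n$ is odd, we smooth the node as in \cite{STY}. Let $\zeta$ be a cut-off function equal to $1$ on $[0,\delta/4]$ and to $0$ on $[\delta/2,\infty)$, and put
$$C'=\{q(w)=\epsilon'\,\zeta(|w|)\}.$$
For small $\epsilon'>0$ this is a smooth submanifold which agrees with $C$ for $|w|\geq\delta/2$. Its tangent spaces are complex outside the shell $\delta/4\leq|w|\leq\delta/2$, and uniformly close to complex subspaces on it. The part $C'\cap\{|w|\leq\delta\}$ is diffeomorphic to the Milnor fibre $D^*S^n$, whose Euler characteristic is $0$ because $n$ is odd.

In both cases let $A$ be the union of the new piece with the collar $C\cap\{\delta\leq|w|\leq2\delta\}$. Let $M$ be obtained from $L$ by replacing each set $\{|w|\leq2\delta\}$ with the corresponding $S^1\times A$. It is a closed connected manifold, and the contact orientation of $L^\circ$ extends to it.

The complement of the sets $\{|w|<2\delta\}$ in $L$ is a deformation retract of $L^\circ$, so it is simply connected. If $n\geq3$, then $A$ is simply connected, and $\pi_1(S^1\times\partial A)\to\pi_1(S^1\times A)$ is onto. Van Kampen's theorem gives (1).

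\underline{Step 2}: the form.

Let $\kappa\colon[0,\infty)\to[0,1]$ be smooth and non-decreasing, with $\kappa^{-1}(0)=[0,2\delta]$ and $\kappa=1$ on $[3\delta,\infty)$. Define a smooth map $\Phi\colon M\to E$ with image $L$ as follows. It is the inclusion outside the chosen neighbourhoods. For $\delta\leq|w|\leq4\delta$ it is
$$\Phi(t,w)=\iota\big(t,\kappa(|w|)\,w\big),$$
and it sends all of $\{t\}\times A$ to $\iota(t,0)$. Put
$$\alpha=\Phi^*\lambda_0 .$$
On each $S^1\times A$ we have $\alpha=dt$. The complement of these sets is mapped onto $L^\circ$ by an orientation-preserving diffeomorphism, since $r\kappa(r)$ has positive derivative for $r>2\delta$. So $\alpha$ is a positive contact form there. Hence $\alpha$ is a degenerate contact form, with the same total volume as $L^\circ$.

\underline{Step 3}: the vector field.

The volume form $\mu=\lambda_0\wedge(d\lambda_0)^n$ of $L^\circ$ is invariant under $R_0$ and under scalar rotations. On $S^1\times(C\setminus\{0\})$ it is therefore $dt\wedge\mu_C$, where $\mu_C$ is a volume form preserved by $X_0$. Extend $\mu_C$ from the collar to a volume form $\mu_A$ on $A$. This extends $\mu$ to a volume form on $M$, equal to $dt\wedge\mu_A$ on $S^1\times A$.

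On the collar, $X_0$ is nowhere zero and tangent to the levels of $|w|$. Since $\dim A=2n\geq4$, Lemma \ref{lem:extension} applies with $S=a\,\Q_{>0}$. It gives a field $X$ on $A$, equal to $X_0$ on a collar $K$. Define
$$R=\partial_t+X\ \text{ on each } S^1\times A,\qquad R=R_0\ \text{ elsewhere}.$$
This field is smooth and preserves $\mu$. It satisfies \eqref{eq:reeb} on $S^1\times A$ because $\alpha=dt$ there. It satisfies \eqref{eq:reeb} elsewhere because $\Phi$ commutes with the flow of $R_0$.

The sets $S^1\times(A\setminus K)$ are invariant. Their complement is an invariant subset of $L^\circ$ on which $R=R_0$, so it contains no periodic orbit. A periodic orbit in $S^1\times(A\setminus K)$ would have a period $T\in a\Z$. As $X$ has no zeros, its projection to $A$ would be a periodic orbit of $X$ of minimal period $T/j\in S$, for some integer $j\geq1$. This is excluded by Lemma \ref{lem:extension}. Hence $R$ has no periodic orbit.

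We have $\mu=\alpha\wedge(d\alpha)^n$ outside the sets $S^1\times A$ and the shells $\{2\delta\leq|w|\leq3\delta\}$. Their total measure is as small as we wish if $\delta$ is small and $\mu_A$ is chosen with small volume on the new piece. This proves (3).

\underline{Step 4}: approximation by contact forms.

Let $n$ be odd, so that near each coordinate circle $M$ is modelled on $S^1\times C'$. For $s\in[0,1]$ define $\Phi_s\colon M\to E$ by
$$\Phi_s(t,w)=\iota\Big(t,\big(s+(1-s)\kappa(|w|)\big)\,w\Big)$$
in these neighbourhoods, and by the inclusion elsewhere. Put $\alpha_s=\Phi_s^*\lambda_0$, so that $\alpha_0=\alpha$.

Let $s>0$. Then $\Phi_s$ is an immersion. By Lemma \ref{lem:link}(4), $\alpha_s$ is contact provided that $d\sigma$ is non-degenerate on the radially rescaled copy of $C'$. The part $|w|\geq\delta$ is mapped into $C\setminus\{0\}$, which is complex. The part $|w|\leq\delta$ is multiplied by the constant $s$, and this does not change its tangent spaces. On the compact ball $|w|\leq\delta$, the K\"ahler form $d\sigma$ is non-degenerate on every subspace sufficiently close to a complex one. So a single small $\epsilon'$ in Step 1 works for all $s\in(0,1]$. This proves (2). \qed

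\subsection{Proof of Theorem \ref{thm:product}}

Let $(\widehat W_i,\lambda_i)$ be the completions. A positive contact form $\eta_i$ on $\partial W_i$ determines a coordinate $r_i\in(0,\infty)$ on the complement of the skeleton, with $\lambda_i=r_i\eta_i$. We put $r_i=0$ on the skeleton. Fix $\delta<1/6$ and take $\kappa$ as in Step 2. The Reeb field of $\eta_i$, extended independently of $r_i$, preserves $r_i$ and the symplectic volume. So Lemma \ref{lem:extension} applies to it on $\{r_i\leq\delta\}\cong W_i$.

Choose $\eta_1$ non-degenerate. We obtain a nowhere vanishing volume-preserving field $X_1$ on $\widehat W_1$ which is the Reeb field of $\eta_1$ for $r_1\geq\delta$ and whose set of periods is countable. Let $S$ be the set of positive rational multiples of these periods. Choose $\eta_2$ non-degenerate, and multiply it by a constant so that none of its periods lies in $S$. The lemma gives a similar field $X_2$ on $\widehat W_2$ with no period in $S$. The fields $X_1$ and $X_2$ have no zeros and no common period. Hence
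$$R=X_1+X_2$$
has no periodic orbit in $\widehat W_1\times\widehat W_2$.

Put $H_i=r_i\,\kappa(r_i)$ and $k_i=s+(1-s)\kappa(r_i)$, and define
$$M=\{H_1+H_2=1\},\qquad \alpha_s=(k_1\lambda_1+k_2\lambda_2)|_M .$$
Wherever $k_i>0$, the form $k_i\lambda_i$ is a Liouville form, and off the skeleton its Liouville field is a positive multiple of $\partial_{r_i}$. Moreover $\partial_{r_i}H_i\geq0$, with strict inequality where $H_i>0$. So $M$ is a compact regular level, and the sum of the two Liouville fields is transverse to it wherever $k_1k_2>0$.

Thus $\alpha_s$ is contact for $s>0$. For $s=1$ we get the contact boundary of $W_1\times W_2$, and Gray's theorem identifies the other contact structures with this one. The limit satisfies $\alpha_0\wedge(d\alpha_0)^n\geq0$, and it is contact on the non-empty set where $r_1,r_2>2\delta$. So it is a degenerate contact form.

Finally, $X_i$ preserves $H_i$, and
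$$\big(\kappa(r_i)\lambda_i\big)(X_i)=H_i,\qquad \iota_{X_i}d\big(\kappa(r_i)\lambda_i\big)=-dH_i .$$
Indeed, both sides vanish for $r_i\leq2\delta$, while $\kappa(r_i)\lambda_i=H_i\eta_i$ and $X_i$ is the Reeb field of $\eta_i$ for $r_i\geq\delta$. Adding these identities shows that $R$ is tangent to $M$ and satisfies \eqref{eq:reeb} for $\alpha_0$. It preserves the product volume and $H_1+H_2$, and hence the induced volume form on $M$. \qed

\begin{remark}
In neither theorem do we claim that the Reeb fields of $\alpha_s$ converge to $R$ on the degenerate set, or that they are aperiodic.
\end{remark}

\section{The Weinstein conjecture for singular forms}\label{sec:open}

Both constructions of Section \ref{sec:main} use the freedom to choose $R$ on an open set where $d\alpha$ has a large kernel. Removing this freedom would bring them a step closer to the conjecture itself.

\begin{question}
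Is there a degenerate contact form which is contact on a dense open set and has a Reeb field without periodic orbits?
\end{question}

Our five-dimensional example is not simply connected, because a compact oriented $4$-manifold with boundary $S^3$ and $\chi=0$ has positive first Betti number.

\begin{question}
Does every Reeb field of a degenerate contact form on a simply connected closed $5$-manifold have a periodic orbit?
\end{question}

For poles, the answer depends on the rank of the group of periods of the holonomy $\theta$. Without holonomy, the existence of periodic orbits is the fillable Weinstein conjecture, by Theorem \ref{thm:equiv}. With rank $n+1$ it fails, by Theorem \ref{thm:holonomy}. If $(Y,\beta)$ is any closed contact manifold without periodic orbits, the proof of that theorem with $\theta=dy$ gives an aperiodic example of rank one. A positive answer to the last question would therefore imply the full Weinstein conjecture.

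\begin{question}
Does every closed $b^m$-contact manifold with holonomy of rank one have a periodic Reeb orbit?
\end{question}

\end{document}
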